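\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb, amsmath, amsfonts}

\title[Generic finiteness of bicanonical maps]{Generic finiteness of the bicanonical map of algebraic threefolds of general type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\bC}{{\mathbb C}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\roundup}[1]{\lceil{#1}\rceil}
\newcommand{\rounddown}[1]{\lfloor{#1}\rfloor}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\red}{\mathrm{red}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

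\begin{document}
\begin{abstract}
We prove that the bicanonical map of a nonsingular projective $3$-fold of general type is generically finite as soon as the geometric genus is at least $14$. Chen, Jiang and Yan had shown that its image has dimension at least $2$ when the geometric genus is at least $202$. We also construct a $3$-fold of general type of geometric genus $3$ whose bicanonical image is a surface.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Xiao \cite{Xiao}, every surface of general type with positive geometric genus has a generically finite bicanonical map. Much less is known about the bicanonical map $\Phi_{|2K_V|}$ of a smooth projective $3$-fold $V$ of general type. Chen and Zhang \cite[Open Problem 6.4 (3)]{CZ08} asked whether a large geometric genus prevents its image from being a curve. The full analogue of Xiao's theorem asks for more.

\begin{question}\label{q}
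Does there exist an integer $N$ such that $\Phi_{|2K_V|}$ is generically finite whenever $p_g(V)\geq N$?
\end{question}

The closest earlier results that we know are the following.
\begin{itemize}
\item Chen, Jiang and Yan \cite[Theorem~1.2]{CJY} solved the problem of Chen and Zhang: the bicanonical image has dimension at least $2$ if $p_g(V)\geq 202$.
\item Jiang and Liu \cite[Theorems~1.1 and 1.2]{JL} reached the same conclusion when the canonical volume exceeds $12^6$. They obtained generic finiteness for $3$-folds of large volume fibered by surfaces with $(K^2,p_g)=(1,2)$ or $(2,3)$.
\item Wu proved that the tricanonical map is generically finite if $p_g(V)\geq 4$. See the introduction of \cite{Zhang} for this and related results.
\end{itemize}

We answer Question~\ref{q} affirmatively. The result improves both the hypothesis and the conclusion of \cite[Theorem~1.2]{CJY}.

\begin{thm}\label{main}
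If $V$ is a smooth projective $3$-fold of general type with $p_g(V)\geq 14$, then $\Phi_{|2K_V|}$ is generically finite, that is, $\dim\overline{\Phi_{|2K_V|}(V)}=3$.
\end{thm}

In the other direction we have the following example.

\begin{thm}\label{example}
There is a smooth projective $3$-fold $V$ of general type with $p_g(V)=3$, $P_2(V)=8$ and $\dim\overline{\Phi_{|2K_V|}(V)}=2$.
\end{thm}

Thus the least $N$ in Question~\ref{q} satisfies $4\leq N\leq 14$. We have not been able to determine its exact value.

As in \cite{CJY}, we lift bicanonical sections from a general fiber $F$ of a pencil. The obstruction lies in the singularities of one canonical curve $B$ on $F$. In \cite{CJY} they are controlled by a lower bound for the global log canonical threshold of $F$. We use no such bound. We show instead that a small log canonical threshold of $B$ itself produces liftable sections, with prescribed orders of vanishing. These orders cannot occur if the bicanonical map fails to be generically finite.

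\section{Preliminaries}

We work over $\bC$. By the Lefschetz principle, Theorem~\ref{main} then holds over every algebraically closed field of characteristic $0$. Our terminology is that of \cite{KMM, KM}. We use the minimal model program for $3$-folds and the Kawamata--Viehweg vanishing theorem, including its relative form, as presented there. A \emph{fibration} is a surjective morphism with connected fibers.

\subsection{Results on surfaces}\

\begin{thm}\label{surfaces}
Let $F$ be a minimal surface of general type.
\begin{enumerate}
\item {\rm(\cite[Th\'eor\`eme~1]{Xiao})} If $p_g(F)>0$, then $\Phi_{|2K_F|}$ is generically finite.
\item {\rm(\cite{Debarre})} If $q(F)>0$, then $K_F^2\geq 2p_g(F)$.
\item {\rm(Beauville's appendix to \cite{Debarre})} If a smooth model of $F$ has a fibration over $\bP^1$ with general fiber of genus $g$, then $q(F)<g$.
\end{enumerate}
\end{thm}

\begin{thm}[\cite{EL}]\label{EL}
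If an irreducible curve $\Lambda$ on a smooth projective surface has multiplicity $n\geq 1$ at a very general point of the surface, then $\Lambda^2\geq n(n-1)$.
\end{thm}

\subsection{Vanishing for direct images}\

\begin{thm}[{\cite[Theorem~10.19]{Kollar}}]\label{Kollar}
Let $\gamma\colon W\to T$ be a surjective morphism of smooth projective varieties and $A$ a nef and big divisor on $T$. Then $H^1(T,\gamma_*\omega_W\otimes\OO_T(A))=0$.
\end{thm}

\section{Canonical curves and bicanonical sections on surfaces}

In this section we construct bicanonical sections from the singularities of a canonical curve. The arguments involve surfaces only.

\begin{notation}\label{not:surface}
Let $F$ be a minimal surface of general type, $0\neq x\in H^0(F,K_F)$ and $B=\dv(x)$. Let $\sigma\colon S\to F$ be a log resolution of $(F,B)$, and write
$$
\bar B:=\sigma^*B=\sum m_iE_i,\qquad K_S=\sigma^*K_F+\sum k_iE_i,
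$$
where the $E_i$ are the components of $\bar B$ and the $\sigma$-exceptional curves. For a nonzero pluricanonical section $y$ on $F$, let $v_i(y)$ be the coefficient of $E_i$ in $\sigma^*\dv(y)$. The log canonical threshold of $B$ is
$$
\lambda:=\lct(F;B)=\min_{m_i>0}\frac{k_i+1}{m_i}.
$$
For a rational number $0<\alpha<1$, put $N_\alpha=\roundup{(1-\alpha)\bar B}$. Then
\begin{equation}\label{eq:adjoint}
K_S+N_\alpha\sim 2\sigma^*K_F+\sum (k_i-\rounddown{\alpha m_i})E_i,
\end{equation}
so $H^0(S,K_S+N_\alpha)$ is identified with
$$
U_\alpha:=\{y\in H^0(F,2K_F)\mid y=0 \text{ or } v_i(y)+k_i+1>\alpha m_i \text{ for all } i\}.
$$
These spaces contain $x^2$ and decrease as $\alpha$ increases.

An \emph{$\alpha$-curve} is a connected reduced curve $E\leq\bar B$ such that $\alpha m_i$ is an integer for every $E_i\subseteq E$. For such a curve we put $\LL_\alpha(E)=\OO_E(K_S+E+N_\alpha)$. By adjunction and Riemann--Roch,
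\begin{equation}\label{eq:RR}
\begin{aligned}
\deg\LL_\alpha(E)&=2p_a(E)-2+(N_\alpha\cdot E),\\
\chi(\LL_\alpha(E))&=p_a(E)-1+(N_\alpha\cdot E).
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{eq:NE}
(N_\alpha\cdot E)=(1-\alpha)(\sigma^*K_F\cdot E)+(\{\alpha\bar B\}\cdot E).
\end{equation}
Both terms on the right are nonnegative, because the fractional part $\{\alpha\bar B\}$ has no component in $E$.
\end{notation}

\begin{lem}\label{lem:curve}
Let $E$ be an $\alpha$-curve.
\begin{enumerate}
\item For every nonzero $\tau\in H^0(E,\LL_\alpha(E))$ there is a nonzero $y\in H^0(F,2K_F)$ such that $v_i(y)+k_i+1\geq\alpha m_i$ for all $i$, with equality exactly for those $E_i\subseteq E$ on which $\tau$ is not identically zero. In particular $y\in U_s$ for all $s<\alpha$.
\item If $\deg\LL_\alpha(E)\geq0$, then $(N_\alpha\cdot E)>0$ and $H^0(E,\LL_\alpha(E))\neq0$.
\end{enumerate}
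\end{lem}

\begin{proof}
(1) Since $\bar B$ is nef and big, $H^1(S,K_S+N_\alpha)=0$. So $\tau$ lifts to a section of $K_S+N_\alpha+E$. In the divisor $E+\sum(k_i-\rounddown{\alpha m_i})E_i$, only $\sigma$-exceptional curves can have positive coefficients. Hence by \eqref{eq:adjoint} the lift is a bicanonical section $y$ on $F$, and the assertions on $v_i(y)$ are read off from these coefficients.

(2) If $(N_\alpha\cdot E)=0$, then $(\sigma^*K_F\cdot E)=0$ by \eqref{eq:NE}. So $E$ is contracted to a point of the canonical model of $F$, which has rational singularities. This gives $p_a(E)=0$ and $\deg\LL_\alpha(E)=-2$, a contradiction. Thus $(N_\alpha\cdot E)>0$, and by \eqref{eq:RR},
\[
2\chi(\LL_\alpha(E))=\deg\LL_\alpha(E)+(N_\alpha\cdot E)>0.\qedhere
\]
\end{proof}

The next lemma is the key step. It is a numerical form of the fact that the eigenvalues of an integral monodromy operator come in full Galois orbits. The choice of a minimal curve follows the idea of critical contribution to jumping numbers, due to Tucker \cite{Tucker} after Smith and Thompson \cite{ST}.

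\begin{lem}\label{lem:key}
Assume that $\lambda<1$, and let $m$ be its denominator in lowest terms. There is a connected reduced curve $E\leq\bar B$, with $k_i+1=\lambda m_i$ for all $E_i\subseteq E$, which has the following property. For every integer $0<j<m$ prime to $m$, there exist $\alpha\in\{\frac jm,1-\frac jm\}$ and a nonzero $y\in H^0(F,2K_F)$ such that
\begin{equation}\label{eq:key}
v_i(y)+k_i+1\geq\alpha m_i\ \text{ for all $i$, with equality exactly when } E_i\subseteq E.
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal R$ be the set of rational numbers in $(0,1)$ with denominator exactly $m$. Let $D$ be the union of the $E_i$ with $k_i+1=\lambda m_i$. For these curves $m$ divides $m_i$. So every connected curve $E\subseteq D$ is an $\alpha$-curve for all $\alpha\in\mathcal R$. Call such an $E$ \emph{admissible} if $\deg\LL_\delta(E)\geq0$ for some $\delta\in\mathcal R$.

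A connected component $E$ of $D$ is admissible, with $\delta=\lambda$. Indeed, by \eqref{eq:adjoint},
$$
K_S+E+N_\lambda\sim2\sigma^*K_F-(D-E)+G,
$$
where $G\geq0$ has no component in $D$, and $D-E$ is disjoint from $E$.

Now let $E$ be an admissible curve which is minimal under inclusion, and fix $\delta\in\mathcal R$ with $\deg\LL_\delta(E)\geq0$. By Lemma~\ref{lem:curve}(2), $(N_\delta\cdot E)>0$. Since $\{\delta\bar B\}$ and $\{(1-\delta)\bar B\}$ have the same support, \eqref{eq:NE} gives $(N_{1-\delta}\cdot E)>0$ as well. The divisor
$$
N_\alpha+N_{1-\alpha}=\bar B+\sum_{m\nmid m_i}E_i
$$
is the same for all $\alpha\in\mathcal R$. Hence, for every $\alpha\in\mathcal R$,
\begin{align*}
\chi(\LL_\alpha(E))+\chi(\LL_{1-\alpha}(E))&=2p_a(E)-2+((N_\delta+N_{1-\delta})\cdot E)\\
&=\deg\LL_\delta(E)+(N_{1-\delta}\cdot E)>0.
\end{align*}
So, given $j$, there is $\alpha\in\{\frac jm,1-\frac jm\}$ such that $\LL_\alpha(E)$ has a nonzero section $\tau$.

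Consider the union of the components of $E$ on which $\tau$ is not identically zero, and let $E'$ be one of its connected components. Since $\tau$ vanishes at the points of $E'\cap(E-E')$, it defines a section of $\LL_\alpha(E')$ with finitely many zeros. Thus $E'$ is admissible, and $E'=E$ by minimality. Now apply Lemma~\ref{lem:curve}(1).
\end{proof}

\begin{lem}\label{lem:arith}
If $m\geq11$, the interval $(\frac m3,\frac m2)$ contains an integer prime to $m$. If $m\geq13$, the interval $(\frac m7,\frac m2)$ contains two such integers.
\end{lem}

\begin{proof}
In the following table, $j$ proves the first assertion and the pair $j,j'$ proves the second.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
m&j&j'\\ \hline
m\text{ odd}&(m-1)/2&(m\pm1)/4\\
m\equiv2\bmod 4&m/2-2&m/2-4\\
4\mid m,\ 3\nmid m&m/2-1&m/2-3\\
12\mid m&m/2-1&m/3\pm1
\end{array}
$$
The sign is chosen to make $j'$ an integer in the first row, and prime to $3$ in the last row.
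\end{proof}

\begin{defn}
A subspace $U\subseteq H^0(F,2K_F)$ is \emph{thin} if either $\dim U\leq2$, or $U=\langle y,yu,yu^2\rangle$ for some section $y$ and some rational function $u$ on $F$.
\end{defn}

\begin{prop}\label{prop:13}
If $\lambda\leq\frac1{13}$, then no thin subspace contains $U_{1/7}$.
\end{prop}

\begin{proof}
The denominator of $\lambda$ is at least $13$. Take $E$ as in Lemma~\ref{lem:key}, and fix a component $E_i$ of $E$. By Lemma~\ref{lem:arith}, there are numbers $\frac17<\alpha<\alpha'<1$ and sections $y,y'$ satisfying \eqref{eq:key} for $\alpha,\alpha'$ respectively. Then $y,y',x^2\in U_{1/7}$, and
\begin{equation}\label{eq:values}
0\leq v_i(y)<v_i(y')<m_i,\qquad v_i(x^2)=2m_i.
\end{equation}
In particular these three sections are linearly independent.

Suppose that they lie in a thin subspace $U$. Then $U=\langle y_0,y_0u,y_0u^2\rangle$, so every element of $U$ is $y_0$ times a product of two elements of $\langle1,u\rangle$. As $v_i$ is not constant on $U\setminus\{0\}$, the space $\langle1,u\rangle$ has a basis on which $v_i$ takes two different values. Hence the three values of $v_i$ on $U\setminus\{0\}$ form an arithmetic progression. This means that $2v_i(y')=v_i(y)+2m_i$, which contradicts \eqref{eq:values}.
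\end{proof}

The next two propositions will be needed when the canonical image of the $3$-fold is a surface.

\begin{prop}\label{prop:11}
Let $x_1\in H^0(F,K_F)$ be linearly independent of $x$. If $\lambda\leq\frac1{11}$, then $U_{1/6}\not\subseteq\langle x^2,xx_1,x_1^2\rangle$.
\end{prop}

\begin{proof}
Assume that the inclusion holds. Lemmas~\ref{lem:key} and \ref{lem:arith} give $E$, a number $\alpha>\frac13$ and a section $y\in U_{1/6}$ satisfying \eqref{eq:key}. Since $v_i(y)<m_i$ for $E_i\subseteq E$, the section $y$ is not divisible by $x$. After replacing $x_1$ by another element of $\langle x,x_1\rangle$, we may write $y=x_1(x_1+cx)$ with $c\in\bC$. For each $i$, either $v_i(x_1)\geq m_i$, or else $v_i(x_1)<m_i$ and $v_i(y)=2v_i(x_1)$. The second alternative holds when $E_i\subseteq E$.

Put $\beta=\frac12(\lambda+\alpha)>\frac16$. We claim that
$$
v_i(x_1)+k_i+1\geq\beta m_i\ \text{ for all $i$, with equality exactly when } E_i\subseteq E.
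$$
Under the first alternative the inequality is clearly strict. Under the second, take the average of \eqref{eq:key} and $k_i+1\geq\lambda m_i$.

It follows that $E$ is a $\beta$-curve and that
$$
G:=\sigma^*\dv(x_1)+E+\sum(k_i-\rounddown{\beta m_i})E_i
$$
is effective with no component in $E$. As $K_S+E+N_\beta\sim\sigma^*K_F+G$, we get $\deg\LL_\beta(E)\geq0$. By Lemma~\ref{lem:curve} there are $y'\in U_{1/6}$ and $E_i\subseteq E$ such that
$$
v_i(y')=v_i(x_1)=(\beta-\lambda)m_i>0.
$$
But $v_i\geq2v_i(x_1)$ on $\langle x^2,xx_1,x_1^2\rangle$, a contradiction.
\end{proof}

Adjoint systems $|K_S+C|$ of pencils were studied by Chen and Viehweg \cite{CV}. We need a variant in which the reduced fixed part is added.

\begin{prop}\label{prop:pencil}
Let $F$ be a minimal surface of general type and $\sigma\colon S\to F$ a birational morphism from a smooth projective surface. Suppose that $\sigma^*K_F\sim C+\Delta$, where $C$ is a general fiber of a fibration $S\to\bP^1$ and $\Delta$ is an effective divisor with simple normal crossing support. Then
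$$h^0(S,K_S+C+\Delta_{\red})\geq4.$$
\end{prop}

\begin{proof}
Write $g=g(C)\geq2$, $q=q(F)$ and $D=C+\Delta_{\red}$. The curve $D$ supports a nef and big divisor, so it is connected, and $p_a(D)\geq g$. Riemann--Roch and Theorem~\ref{surfaces}(3) give
$$
h^0(S,K_S+D)\geq p_g(F)-q+p_a(D)\geq 2-q+g\geq3.
$$
Assume that $h^0(S,K_S+D)=3$. Then $p_g(F)=2$ and $p_a(D)=g=q+1$. Hence each connected component of $\Delta_{\red}$ is a tree of smooth rational curves which meets $C$ in exactly one point.

\emph{Step 1. For every $c\in C\cap\Delta$ there is $\omega\in H^0(F,\Omega^1_F)$ whose pullback to $C$ does not vanish at $c$.}

Let $\eta\in H^0(C,K_C)$ be a form with divisor $(\Delta+K_{S/F})|_C$. It is the residue of a section of $K_S+C$, so it maps to zero in $H^1(S,K_S)$. By Serre duality, $\int_C\eta\wedge\bar\omega=0$ for all $\omega\in H^0(S,\Omega^1_S)$. In particular $\eta$ is not the restriction of a $1$-form on $S$. The restriction $H^0(S,\Omega_S^1)\to H^0(C,K_C)$ is injective, as the base of the fibration is $\bP^1$. Since $g=q+1$, its image and $\eta$ span $H^0(C,K_C)$. Now $\eta(c)=0$ and $|K_C|$ is basepoint-free, which proves the claim.

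\emph{Step 2. We have $\sigma_*\Delta=0$.}

Otherwise, let $\Delta_1$ be a connected component of $\sigma_*\Delta$, taken with its multiplicities. Put $C_0=\sigma_*C$, so that $\sigma^*(C_0+\sigma_*\Delta)=C+\Delta$. Then $\sigma^{-1}(\Delta_1)$ is a connected component of $\Delta_{\red}$, and it meets $C$ in a single point $c$. Take $\omega$ as in Step~1.

The Albanese map contracts $\Delta_1$ to a point. So, in an analytic neighborhood of $\Delta_1$, we have $\omega=d\varphi$ for a holomorphic function $\varphi$ vanishing on $\Delta_1$. Let $G$ be the part of $\dv(\varphi)$ supported on $\Delta_1$. It has the same support as $\Delta_1$, and $(G\cdot A)\leq0$ for each component $A$ of $\Delta_1$. The pullback of $\varphi$ to $C$ has a simple zero at $c$, so $(C_0\cdot G)=1$. Therefore
$$
0\leq(K_F\cdot G)=1+(\Delta_1\cdot G)\leq1.
$$
If $(\Delta_1\cdot G)=0$, then $G^2=0$ and $(K_F\cdot G)=1$, which contradicts the parity in the adjunction formula. So $(\Delta_1\cdot G)=-1$ and $(K_F\cdot G)=0$.

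Thus every component $A$ of $\Delta_1$ is a $(-2)$-curve, and $(\Delta_1\cdot A)=-(C_0\cdot A)\leq0$. Let $G_0$ be the fundamental cycle of this Du Val configuration. Then $\Delta_1\geq G_0$ and $G\geq G_0$, whence
$$
-1=(\Delta_1\cdot G)\leq(G_0\cdot G)\leq G_0^2=-2.
$$
This is absurd.

\emph{Step 3.} By Step~2, $C_0\in|K_F|$ and the connected components of $\Delta_{\red}$ are the positive-dimensional fibers of $\sigma$ over points of $C_0$. Each of them meets $C$ once, so $\sigma|_C$ is injective. By Step~1 it is an immersion. Hence $C_0$ is smooth and $K_F^2=g-1=q$. In particular $q>0$, so $K_F^2\geq4$ by Theorem~\ref{surfaces}(2). But $\chi(\OO_F)\geq1$ gives $q\leq2$, a contradiction.
\end{proof}

\section{Generic finiteness of bicanonical maps}

\begin{notation}\label{not:3fold}
Let $X$ be a projective $\bQ$-factorial terminal $3$-fold of general type with $p_g(X)>0$. Let $f\colon X\to\Gamma$ be a fibration onto a smooth curve such that $K_X$ is $f$-nef. Suppose that
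$$
K_X\sim f^*\mathfrak a+Z,\qquad a:=\deg\mathfrak a\geq4,
$$
where $\mathfrak a$ is a divisor on $\Gamma$ and $Z$ is an effective Weil divisor. A general fiber $F$ of $f$ lies in the smooth locus of $X$ and is a minimal surface of general type. We apply Notation~\ref{not:surface} to $B=Z|_F\in|K_F|$, and we put
$$
U=\operatorname{Im}\big(H^0(X,2K_X)\to H^0(F,2K_F)\big).
$$
The rational map on $F$ defined by $U$ is denoted by $\Phi_U$.

We write $\pi\colon W\to X$ for a log resolution of $(X,Z)$, which may be replaced by a higher one when needed. Let $S$ be the fiber of $f\circ\pi$ over $F$, and $\sigma=\pi|_S$.
\end{notation}

The estimate for extremal curves in the next proof goes back to Mori \cite{Mori}. The second assertion is a version of \cite[Proposition~2]{CCJadd} (see also \cite[Section~3]{CCJ}) with the threshold of the single curve $B$ in place of the global threshold of $F$.

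\begin{lem}\label{lem:nef}
The divisor $K_X+F$ is nef. If $\lambda>\frac1a$, then $K_X$ is nef.
\end{lem}

\begin{proof}
We may assume that $K_X$ is not nef. Let $\phi\colon X\to Y$ be the contraction of any $K_X$-negative extremal ray, and $\ell$ an irreducible curve contracted by $\phi$. The morphism $\phi$ is birational. It contracts no curve in a fiber of $f$, since $K_X$ is $f$-nef. Hence $(F\cdot\ell)\geq1$, and the fibers of $\phi$ have dimension at most $1$. In particular $R^2\phi_*$ vanishes on coherent sheaves. So if $R^1\phi_*\mathcal G=0$, then every quotient of $\mathcal G\otimes\OO_\ell$ has vanishing $H^1$.

By relative vanishing this applies to $\mathcal G=\OO_X$ and $\mathcal G=\omega_X$. Thus $\ell\cong\bP^1$, and the line bundle $\mathcal M=(\omega_X\otimes\OO_\ell)/\text{torsion}$ has degree at least $-1$. If $rK_X$ is Cartier, the natural map $\mathcal M^{\otimes r}\to\OO_\ell(rK_X)$ is nonzero, because $X$ has isolated singularities. Therefore
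\begin{equation}\label{eq:length}
-1\leq\deg\mathcal M\leq(K_X\cdot\ell)<0.
\end{equation}
It follows that $((K_X+F)\cdot\ell)\geq0$. By the cone theorem, $K_X+F$ is nef.

Suppose now that $\lambda>\frac1a$, and consider
$$
\mathcal G=\pi_*\OO_W\big(K_W-\rounddown{\tfrac1a\pi^*Z}-S\big)\subseteq\omega_X(-F).
$$
The divisor $-\frac1aZ-F\equiv-\frac1aK_X$ is $\phi$-ample. So relative vanishing for $\phi\circ\pi$ gives $R^1\phi_*\mathcal G=0$. As $\lambda>\frac1a$, the inclusion is an equality near a general fiber of $f$. Its cokernel is thus supported on finitely many fibers of $f$, and $\phi$ is finite on these. Hence $R^1\phi_*\omega_X(-F)=0$, which gives $\deg\mathcal M-(F\cdot\ell)\geq-1$. This contradicts \eqref{eq:length}.
\end{proof}

The following is the lifting argument of \cite[Lemma~4.2 and Proposition~4.5]{CJY}, carried out on the relative minimal model. Compare also \cite[Theorem~4.2]{JL}.

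\begin{lem}\label{lem:lift}
Let $\Theta\geq0$ be a $\bQ$-divisor on $W$ whose support, together with the exceptional locus of $\pi$, has simple normal crossings. If $\pi^*K_X-S-\Theta$ is nef and big, then for general $F$,
$$
H^0(S,K_S+\sigma^*K_F-\rounddown{\Theta|_S})\subseteq U.
$$
In particular $U_{2/(a+1)}\subseteq U$. Moreover, $U=H^0(F,2K_F)$ if $\lambda>\frac1a$.
\end{lem}

\begin{proof}
The divisor $\pi^*K_X$ is integral near $S$, and $S$ is transversal to $\Theta$. So Kawamata--Viehweg vanishing gives a surjection
$$
H^0(W,K_W+\roundup{\pi^*K_X-\Theta})\to H^0(S,K_S+\sigma^*K_F-\rounddown{\Theta|_S}).
$$
Its source is a subspace of $H^0(X,2K_X)$, which proves the first assertion.

For $\Theta=s\pi^*Z$ the target is $U_s$, and
$$
K_X-F-sZ\equiv(1-s)K_X+(sa-1)F.
$$
For $s=\frac2{a+1}$ this class is $(1-s)(K_X+F)$, which is nef and big by Lemma~\ref{lem:nef}. If $\lambda>\frac1a$, the same lemma allows $s=\frac1a$, and then $U_s=H^0(F,2K_F)$.
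\end{proof}

\begin{prop}\label{prop:thin}
In the setting of Notation~\ref{not:3fold}, suppose that $\Phi_U$ is not generically finite. Then $\lambda\leq\frac1a$, the space $U$ is thin, and $a\leq12$.
\end{prop}

\begin{proof}
The inequality $\lambda\leq\frac1a$ follows from Lemma~\ref{lem:lift} and Theorem~\ref{surfaces}(1).

To see that $U$ is thin, we may assume that $\dim U\geq3$. Choose $W$ so that $\pi^*|2K_X|=|M|+\Delta$, where $|M|$ is basepoint-free and $\Delta$ is an effective $\bQ$-divisor. We may assume that $\Delta$, $\pi^*Z$ and the exceptional locus together have simple normal crossing support. The morphism $\Phi_U\circ\sigma$ has a curve as its image. Let $C$ be a general fiber of its Stein factorization $S\to\Gamma'$. Then $M|_S\equiv nC$ for some integer $n$, and $U$ comes from a linear system of degree $n$ on $\Gamma'$. If $n\leq2$, this system must be $|\OO_{\bP^1}(2)|$, and $U$ is thin.

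Suppose that $n\geq3$, and take $\Theta=\frac4{15}\pi^*Z+\frac13\Delta$. Then
$$
\pi^*K_X-S-\Theta\equiv\frac1{15}\pi^*(K_X+F)+\frac13M+\frac{4a-16}{15}S
$$
is nef and big. By Lemma~\ref{lem:lift}, $U$ contains $H^0(S,K_S+\roundup L)$, where
$$
L=\sigma^*K_F-\Theta|_S\equiv\frac1{15}\sigma^*K_F+\frac n3C.
$$
As $L-C$ is nef and big, this space surjects onto $H^0(C,K_C+\roundup L|_C)$. Since $g(C)\geq2$ and $(\roundup L\cdot C)>0$, the latter space has dimension at least $2$. This is impossible, because $\Phi_U\circ\sigma$ contracts $C$. So $U$ is thin.

Finally, if $a\geq13$, then $\lambda\leq\frac1{13}$ and $U_{1/7}\subseteq U_{2/(a+1)}\subseteq U$. This contradicts Proposition~\ref{prop:13}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\Phi_{|2K_V|}$ is not generically finite. Then a general point of $V$ lies on a curve contracted by $\Phi_{|2K_V|}$. Such a curve is also contracted by $\Phi_{|K_V|}$. So the canonical image has dimension $1$ or $2$.

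\medskip
\emph{Case 1. The canonical image is a curve.}

After blowing up $V$, the Stein factorization of the canonical map is a fibration $V\to\Gamma$. The movable part of $|K_V|$ is the pullback of a divisor $\mathfrak a$ of degree $a\geq p_g(V)-1\geq13$. A relative minimal model $X\to\Gamma$ is then as in Notation~\ref{not:3fold}. The contracted curves above lie in fibers, so $\Phi_U$ is not generically finite. This contradicts Proposition~\ref{prop:thin}.

\medskip
\emph{Case 2. The canonical image is a surface.}

After blowing up $V$, there are a fibration $\gamma\colon V\to T$ onto a smooth surface and a big, basepoint-free divisor $H$ on $T$ such that $|\gamma^*H|$ is the movable part of $|K_V|$. We have $h^0(T,H)\geq14$ and $H^2\geq p_g(V)-2\geq12$. The general fiber of $\gamma$ is contracted by $\Phi_{|2K_V|}$.

We first show that $T$ is ruled by lines. Let $\mu\colon T'\to T$ be the blow-up of a very general point $t$, with exceptional curve $e$. The base change $\gamma'\colon V'\to T'$ has smooth total space, and $\gamma'_*\omega_{V'}=\mu^*\gamma_*\omega_V\otimes\OO_{T'}(e)$. If $\mu^*H-2e$ were nef, it would be big, and Theorem~\ref{Kollar} would give
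$$
H^1\big(T',\mu^*(\gamma_*\omega_V\otimes\OO_T(H))\otimes\OO_{T'}(-e)\big)=0.
$$
Then $|K_V+\gamma^*H|$ would cut out the complete canonical system on the curve $\gamma^{-1}(t)$, which has genus at least $2$. This is impossible, as $K_V-\gamma^*H$ is effective and $\Phi_{|2K_V|}$ contracts that curve.

So some irreducible curve $\Lambda\subset T$ has multiplicity $n\geq1$ at $t$ and satisfies $0<(H\cdot\Lambda)\leq2n-1$. By Theorem~\ref{EL} and the Hodge index theorem,
$$
12n(n-1)\leq H^2\cdot\Lambda^2\leq(2n-1)^2.
$$
This forces $n=1$, $(H\cdot\Lambda)=1$ and $\Lambda^2=0$. The system $|H|$ maps $\Lambda$ birationally onto a line, so $\Lambda\cong\bP^1$. Hence $\Lambda$ is a fiber of a ruling $\rho\colon T\to\Gamma$. The bundle $\mathcal E=\rho_*\OO_T(H)$ has rank $2$, and $H$ is the pullback of the tautological divisor under a birational morphism $T\to\bP(\mathcal E)$. We may therefore assume that $T=\bP(\mathcal E)$, with $\deg\mathcal E=H^2\geq12$.

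Choose a divisor $\mathfrak a$ on $\Gamma$ of maximal degree $a$ such that $|H-\rho^*\mathfrak a|\neq\emptyset$. Each fiber of $\rho$ imposes at most two conditions on $|H|$, so $a\geq6$. Let $f\colon X\to\Gamma$ be a relative minimal model of $\rho\circ\gamma$. A member of $|H-\rho^*\mathfrak a|$ and the fixed part of $|K_V|$ give $K_X\sim f^*\mathfrak a+Z$ as in Notation~\ref{not:3fold}.

Since $H^0(T,H)$ surjects onto $H^0(\Lambda,H|_\Lambda)$, the image of $H^0(X,K_X)$ in $H^0(F,K_F)$ is a two-dimensional space $\langle x,x_1\rangle$, where $\dv(x)=Z|_F$. The map $\Phi_U$ is not generically finite. So by Proposition~\ref{prop:thin} we have $\lambda\leq\frac1a$ and $\dim U\leq3$, and hence
\begin{equation}\label{eq:conic}
U=\langle x^2,xx_1,x_1^2\rangle.
\end{equation}

If $a\geq11$, then $U_{1/6}\subseteq U$ by Lemma~\ref{lem:lift}, and \eqref{eq:conic} contradicts Proposition~\ref{prop:11}.

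Thus $a\leq10$. Every quotient line bundle of $\mathcal E$ then has degree at least $2$, and $\mathcal E$ itself has slope at least $6$. So the minimal Harder--Narasimhan slope of $\mathcal E$ is at least $2$, which means that $H-2\Lambda$ is nef. Choose $W$ dominating $V$, and denote the map $W\to T$ again by $\gamma$. Write $\pi^*|K_X|=|\gamma^*H|+\Delta$ with $\Delta\geq0$. We may assume that $\Delta$ and the exceptional locus together have simple normal crossing support. For $\Theta=(1-\epsilon)\Delta$ with $\epsilon>0$ small and rational,
$$
\pi^*K_X-S-\Theta\equiv\epsilon\,\pi^*(K_X+F)+(1-\epsilon)\gamma^*(H-2\Lambda)+(1-3\epsilon)S
$$
is nef and big.

The divisor $\Delta|_S$ is integral, and $\sigma^*K_F\sim C+\Delta|_S$, where $C$ is a general fiber of $\gamma|_S\colon S\to\bP^1$. So Lemma~\ref{lem:lift} gives
$$
H^0(S,K_S+C+(\Delta|_S)_{\red})\subseteq U.
$$
By Proposition~\ref{prop:pencil}, $\dim U\geq4$. This contradicts \eqref{eq:conic} and completes the proof.
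\end{proof}

\section{An example with $p_g=3$}

The example is fibered by surfaces with $p_g=K^2=1$. We use Catanese's description of these surfaces as complete intersections of two sextics in $\bP(1,2,2,3,3)$ \cite{Catanese}.

\begin{proof}[Proof of Theorem~\ref{example}]
Let $\bF\to\bP^1$ be the toric $\bP(1,2,2,3,3)$-bundle whose Cox coordinates have bidegrees
$$
\begin{array}{ccccccc}
t_0&t_1&x&u&y&w&z\\ \hline
1&1&-2&-2&2&-3&3\\
0&0&1&2&2&3&3
\end{array}
$$
and whose irrelevant ideal is $(t_0,t_1)\cap(x,u,y,w,z)$. Its canonical class has bidegree $(0,-11)$, and its singular locus is $\{x=w=z=0\}\cup\{x=u=y=0\}$. Let $Y\subset\bF$ be the hypersurface
$$
w^2=u^3+x^4y
$$
of bidegree $(-6,6)$. Let $X\subset Y$ be cut out by the equation
$$
c_0z^2+c_0'y^3+c_{12}(t_0,t_1)u^3+c_{18}(t_0,t_1)x^6=0
$$
of bidegree $(6,6)$. Here $c_0,c_0'$ are general constants and $c_d$ is a general form of degree $d$.

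The two equations show that $X$ misses the singular locus of $\bF$. A point of $X$ is singular on $Y$ only if $x=u=w=0$. At such a point $y\neq0$, so $Y$ is locally the product of an $E_6$ singularity and a smooth variety. Hence $Y$ is Gorenstein and canonical near $X$. The monomials in the second equation have no common zero on $Y$. By Bertini's theorem \cite[Lemma~5.17]{KM}, $X$ has Gorenstein canonical singularities. Adjunction gives $\omega_X=\OO_X(0,1)$.

Every fiber $F$ of $X\to\bP^1$ is finite over the plane $\bP(1,2,2)$ with coordinates $x,u,y$. So it is a complete intersection surface of type $(6,6)$. In particular it is connected, and for $n\leq2$ the monomials of degree $n$ form a basis of $H^0(F,\OO_F(n))$. Comparing bidegrees, we get
\begin{align*}
H^0(X,K_X)&=x\cdot\bC[t_0,t_1]_2,\\
H^0(X,2K_X)&=x^2\cdot\bC[t_0,t_1]_4\ \oplus\ u\cdot\bC[t_0,t_1]_2.
\end{align*}
The divisor $K_X$ is ample over $\bP^1$ and $K_X-2F$ is effective, so $K_X$ is big.

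Thus a resolution $V$ of $X$ is of general type, with $p_g(V)=3$ and $P_2(V)=8$. The function field of its bicanonical image is generated by the two algebraically independent functions $t_1/t_0$ and $u/(t_0^2x^2)$. So this image is a surface.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Catanese} F.~Catanese, {\em Surfaces with $K^2=p_g=1$ and their period mapping}, Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. {\bf 732}, Springer, 1979, 1--29.

\bibitem{CCJ} J.~A.~Chen, M.~Chen, C.~Jiang, {\em The Noether inequality for algebraic $3$-folds}, Duke Math. J. {\bf 169} (2020), 1603--1645.

\bibitem{CCJadd} J.~A.~Chen, M.~Chen, C.~Jiang, {\em Addendum to ``The Noether inequality for algebraic $3$-folds''}, Duke Math. J. {\bf 169} (2020), 2199--2204.

\bibitem{CJY} M.~Chen, C.~Jiang, J.~Yan, {\em On the bicanonical map of algebraic threefolds of general type}, arXiv:2305.19960.

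\bibitem{CV} M.~Chen, E.~Viehweg, {\em Bicanonical and adjoint linear systems on surfaces of general type}, Pacific J. Math. {\bf 219} (2005), 83--95.

\bibitem{CZ08} M.~Chen, D.-Q.~Zhang, {\em Characterization of the $4$-canonical birationality of algebraic threefolds}, Math. Z. {\bf 258} (2008), 565--585.

\bibitem{Debarre} O.~Debarre, {\em In\'egalit\'es num\'eriques pour les surfaces de type g\'en\'eral}, with an appendix by A.~Beauville, Bull. Soc. Math. France {\bf 110} (1982), 319--346.

\bibitem{EL} L.~Ein, R.~Lazarsfeld, {\em Seshadri constants on smooth surfaces}, Ast\'erisque {\bf 218} (1993), 177--186.

\bibitem{JL} C.~Jiang, Z.~Liu, {\em On bicanonical maps of threefolds of general type with large volumes}, arXiv:2512.18638.

\bibitem{KMM} Y.~Kawamata, K.~Matsuda, K.~Matsuki, {\em Introduction to the minimal model problem}, Algebraic geometry (Sendai, 1985), Adv. Stud. Pure Math. {\bf 10}, North-Holland, 1987, 283--360.

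\bibitem{Kollar} J.~Koll\'ar, {\em Shafarevich maps and automorphic forms}, Princeton Univ. Press, 1995.

\bibitem{KM} J.~Koll\'ar, S.~Mori, {\em Birational geometry of algebraic varieties}, Cambridge Tracts in Mathematics {\bf 134}, Cambridge Univ. Press, 1998.

\bibitem{Mori} S.~Mori, {\em Flip theorem and the existence of minimal models for $3$-folds}, J. Amer. Math. Soc. {\bf 1} (1988), 117--253.

\bibitem{ST} K.~E.~Smith, H.~M.~Thompson, {\em Irrelevant exceptional divisors for curves on a smooth surface}, arXiv:math/0611765.

\bibitem{Tucker} K.~Tucker, {\em Jumping numbers on algebraic surfaces with rational singularities}, arXiv:0801.0734.

\bibitem{Xiao} G.~Xiao, {\em Finitude de l'application bicanonique des surfaces de type g\'en\'eral}, Bull. Soc. Math. France {\bf 113} (1985), 23--51.

\bibitem{Zhang} T.~Zhang, {\em On generic finiteness of pluricanonical maps of threefolds of general type}, arXiv:2607.02066.

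\end{thebibliography}
\end{document}
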